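\documentclass{llncs}
\usepackage{amsmath,amssymb,booktabs}

\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\eq}{\approx}
\newcommand{\deq}{\not\approx}
\newcommand{\wri}[3]{#1\langle #2 \triangleleft #3\rangle}
\newcommand{\con}[1]{\langle #1\rangle}
\newcommand{\rn}[1]{\textsf{#1}}
\newcommand{\none}{\mathsf{none}}
\newcommand{\gap}{\mathit{gap}}
\newcommand{\val}{\mathit{val}}

\begin{document}

\title{A Short Correctness Proof for the Calculus of\\
Extensional Constant Arrays}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Constant arrays allow an SMT formula to describe initialized memory with a
single term. The calculus \rn{CAEXT} of Preiner, Niemetz and Barrett handles
them, together with extensionality, over both finite and infinite index
domains. Its existing correctness proof tracks the propagation records of the
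calculus through five inductive lemmas and assembles a model from those records.
In this paper, we prove refutational and satisfiability soundness of the
unchanged calculus from two short lemmas about paths in a graph. The model is
built one index at a time from connected components. It does not depend on the
propagation records, and the argument is the same for every index domain.
\end{abstract}

\section{Introduction}

Verification tools model memory by arrays, and initialized memory by
\emph{constant arrays}, which hold one value everywhere. Equalities between such
arrays are delicate when the index domain is finite, because finitely many
writes can then turn one constant array into another.

Preiner, Niemetz and Barrett~\cite{PNB26} address this with the calculus
\rn{CAEXT}. It guesses an interpretation, propagates reads and constant arrays
across writes and equalities, and adds a lemma when two propagated terms
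disagree. Their main result has two parts. \emph{Refutational soundness} says
that only unsatisfiable inputs are refuted. \emph{Satisfiability soundness} says
that, under a certain propagation strategy, only satisfiable inputs lead to a
saturated configuration. Their proof, the only one we know of, uses two depth
measures and five lemmas proved by induction on derivations. It then reads a
model off the recorded propagation steps and checks each form of array equality
by a separate analysis of those steps.

In this paper, we avoid most of this work by not using the recorded steps to
build the model. We fix an index value $\iota$ and connect two arrays when an
equality, or a write to some other index, forces them to agree at $\iota$. All
constant arrays and all reads at $\iota$ in one connected component turn out to
have the same value, and we give that value to the whole component. Our
\emph{contributions} are as follows.

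\begin{itemize}
\item We derive refutational soundness from one observation about paths
  (Lemma~\ref{lem:path}).
\item We derive satisfiability soundness from one statement about components
  (Lemma~\ref{lem:agree}), without distinguishing finite from infinite domains.
\item We locate the single step that needs the strategy. The strategy is a
  hypothesis of \cite[Theorem~2]{PNB26}, but the proof in the appendix of that
  paper does not invoke it. Our appendix, which the main proof does not use,
  shows that it cannot be dropped in general and gives conditions under which it
  can.
\end{itemize}

\paragraph{Related Work.}
In 2001, Stump et al.~\cite{SBDL01} gave a decision procedure for extensional
arrays and extended it to constant arrays over infinite index domains. In 2009,
de~Moura and Bj{\o}rner~\cite{MB09} included constant arrays in combinatory array
logic, and Brummayer and Biere~\cite{BB09} presented the read propagation
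procedure on which \rn{CAEXT} is based.

The closest work in method is that of Christ and Hoenicke~\cite{CH15} on
\emph{weak equivalence}. Our graph is essentially their weak equivalence graph,
our components are their classes of weak equivalence modulo an index, and
Lemma~\ref{lem:path} is a form of their read-over-weakeq lemma. They also build
array models from the reads in such classes. In 2019, Hoenicke and
Schindler~\cite{HS19} extended this approach to constant arrays over infinite
index domains. We take these ideas from them, but use none of their results
without proof. What we add is to treat a constant array like a read at every
element of the index domain, whether or not a term names that element, and to
show that \rn{CAEXT} enforces agreement on each component although it records
only one path per term and destination.

\section{Preliminaries}
\label{sec:prelim}

We work in many-sorted first-order logic with equality $\eq$. Formulas are terms
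of sort \rn{Bool}, and $s \deq t$ abbreviates $\neg(s \eq t)$. A sort is either a
\emph{base sort} or an \emph{array sort} $(\sigma\to\tau)$, whose index sort
$\sigma$ and element sort $\tau$ are base sorts. An array term is an
uninterpreted constant, a \emph{write} $\wri{a}{j}{u}$, or a \emph{constant
array} $\con{v}$. Array terms occur only as arguments of \emph{reads} $a[i]$,
writes and equalities. These are the terms treated by the proof in~\cite{PNB26}
(see also Remark~\ref{rem:syntax}).

The base sorts may carry any further symbols. We fix a class of interpretations
of the base sorts and their symbols that is closed under changing the values of
uninterpreted constants. The base part of every interpretation is required to
lie in this class. Taking the class of all interpretations gives the empty
theory used in~\cite{PNB26}. Other choices give, e.g., bit-vector or integer
indices.

An interpretation may give the three array operations any meaning. It is a
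\emph{$\T$-interpretation} if it satisfies the universal closures of the axioms
\begin{gather}
\wri{a}{j}{u}[j] \eq u, \tag{row-eq}\label{roweq}\\
i \deq j \implies \wri{a}{j}{u}[i] \eq a[i], \tag{row-ne}\label{rowne}\\
(\forall i.\ a[i] \eq c[i]) \implies a \eq c, \tag{ext}\label{ext}\\
\con{v}[i] \eq v. \tag{roc}\label{roc}
\end{gather}
A set of formulas is \emph{$\T$-satisfiable} if some $\T$-interpretation
satisfies it.

An \emph{input} is a finite set $A_0$ of quantifier-free formulas.
In~\cite{PNB26}, the input and all added lemmas are \emph{flattened}: nested
subterms $t$ are replaced by fresh constants $x$, and the definitions $x \eq t$
are asserted. Our proofs hold with or without this convention, and we point out
the two places where it is visible.

\section{Calculus}

In this section, we recall \rn{CAEXT} and state its correctness theorems. The
rules are those of~\cite[Section~4]{PNB26}. We only group them by the kind of
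edge that they cross.

\subsection{Derivation Rules}

A \emph{configuration} is \rn{unsat} or a triple $\langle A,\I,\pi\rangle$. Here
$A$ is a set of formulas, $\I$ is an interpretation or $\none$, and $\pi$ is a
table. Each entry $\pi(a,t)$ is empty or is a pair of a formula and an array
term. We say that $t$ has \emph{reached} $a$ if $\pi(a,t)$ is not empty. A
derivation \emph{from} $A_0$ starts with $A=A_0$, $\I=\none$ and all entries
empty. A triple is \emph{saturated} if no rule application changes it.

Let $T(A)$ be the set of ground subterms of $A$, including its atoms. For a
finite set $J$ of index terms of sort $\sigma$, let
\[
\gap(J) := \exists x:\sigma.\ \bigwedge_{j\in J} x \deq j .
\]
Further, let
$W(A) := \{\, \wri{a}{j}{u}[j] \eq u \mid \wri{a}{j}{u}\in T(A) \,\}$.

\begin{definition}[Token]
A \emph{token} is a read in $T(A)$, a \emph{virtual read} $\wri{a}{j}{u}[j]$ with
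$\wri{a}{j}{u}\in T(A)$, or a constant array in $T(A)$. Its \emph{home} $h$ and
its \emph{value} under $\I$ are
\[
h(b[i]) = b,\quad \val(b[i]) = (b[i])^\I,\qquad
h(\con{v}) = \con{v},\quad \val(\con{v}) = v^\I .
\]
\end{definition}

\begin{definition}[Array Graph]
For $\I\ne\none$, the undirected multigraph $G$ has the array terms in $T(A)$ as
vertices. Each write $\wri{a}{j}{u}\in T(A)$ is joined to $a$ by a \emph{write
edge} with label $j$. Each array equality $a\eq c$ in $T(A)$ that is true in $\I$
gives an \emph{equality edge} between $a$ and $c$.
\end{definition}

\paragraph{Start.}
If $\I=\none$, rule \rn{Interp} sets $\I$ to any interpretation that satisfies
$A\cup W(A)$. If no interpretation satisfies this set, rule \rn{Conf} derives
\rn{unsat}.

\paragraph{Propagation.}
Rules \rn{InitR}, \rn{InitW} and \rn{InitC}, one for each kind of token $t$, set
the \emph{home entry} $\pi(h(t),t) := (\top,h(t))$. We call the other propagation
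rules \emph{moves}. A move requires $\I\ne\none$, an edge of $G$ between $c$ and
$a$, and a token $t$ that has reached $c$ but not $a$. It sets
$\pi(a,t) := (r,c)$, according to the following table.

\begin{center}
\begin{tabular}{l@{\quad}l@{\quad}l@{\quad}l@{\quad}l}
\toprule
Rules & Token $t$ & Edge & Further premise & $r$\\
\midrule
\rn{RowD}, \rn{RowU} & $b[i]$ & write, label $j$
  & $\I\models i\deq j$ & $i\deq j$\\
\rn{EqL}, \rn{EqR} & $b[i]$ & equality $e$ & none & $e$\\
\rn{CowD}, \rn{CowU} & $\con{v}$ & write, label $j$
  & $\I\models\gap(U(c,t)\cup\{j\})$ & $\top$\\
\rn{CEqL}, \rn{CEqR} & $\con{v}$ & equality $e$ & none & $e$\\
\bottomrule
\end{tabular}
\end{center}

Propagation never changes a non-empty entry, and each entry written by a move
points to an older one. Following these pointers from a non-empty entry
$\pi(a,t)$ therefore traces a path in $G$ back to $h(t)$, the \emph{recorded
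path}. The \emph{reason} $\R(a,t)$ is the conjunction of the formulas $r$ along
this path, and the set $U(a,t)$ of \emph{updated indices} consists of the labels
of its write edges. (This set is written $I(a,t)$ in~\cite{PNB26}.) For $a=h(t)$,
they are $\top$ and $\emptyset$.

\paragraph{Conflict.}
Each of the four \emph{conflict rules} adds a lemma to $A$, resets $\I$ to
$\none$, and empties $\pi$.

\begin{itemize}
\item \rn{CongR}. If $b[i]$ and $c[k]$ have reached $a$, and
  $\I\models i\eq k\wedge b[i]\deq c[k]$, add
  \[ \R(a,b[i])\wedge\R(a,c[k])\wedge i\eq k \implies b[i]\eq c[k]. \]
\item \rn{Roc}. If $b[i]$ has reached $\con{v}$, and $\I\models b[i]\deq v$, add
  \[ \R(\con{v},b[i]) \implies b[i]\eq v. \]
\item \rn{CongC}. If $\con{v}$ and $\con{w}$ have reached $a$, and
  $\I\models v\deq w\wedge\gap(J)$ for $J=U(a,\con{v})\cup U(a,\con{w})$, add
  \[ \R(a,\con{v})\wedge\R(a,\con{w})\wedge\gap(J) \implies v\eq w. \]
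\item \rn{DisEq}. If an array equality $a\eq c$ in $T(A)$ is false in $\I$, and
  $k_{\{a,c\}}\notin T(A)$, add
  \[ a\deq c \implies a[k_{\{a,c\}}]\deq c[k_{\{a,c\}}]. \]
  The index constant $k_{\{a,c\}}$ is reserved for this pair and does not occur
  in the input.
\end{itemize}

\subsection{Correctness}

The following are Theorems 1 and 2 of~\cite{PNB26}. The first places no
restriction on the derivation.

\begin{theorem}[Refutational Soundness]
\label{thm:ref}
If \rn{unsat} is derivable from $A_0$, then $A_0$ is not $\T$-satisfiable.
\end{theorem}

The second assumes the strategy of~\cite[Section~4.3]{PNB26}. Call a
configuration \emph{critical} if some sequence of applications of \rn{InitC} and
of moves of constant arrays makes \rn{CongC} applicable. A derivation is
\emph{eager} if, from a critical configuration, it carries out such a sequence
ahead of all other propagation.

\begin{theorem}[Satisfiability Soundness]
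\label{thm:sat}
If an eager derivation from $A_0$ ends in a saturated configuration
$\langle A,\I,\pi\rangle$, then $A_0$ is $\T$-satisfiable.
\end{theorem}

\section{Proofs}

\subsection{Refutational Soundness}

\begin{lemma}
\label{lem:path}
Let $\M$ be a $\T$-interpretation that satisfies the equalities on a path in $G$,
and let $\iota\in\sigma^\M$ differ from $j^\M$ for every write label $j$ on the
path. Then, in $\M$, the two ends of the path hold the same element at $\iota$.
\end{lemma}
\begin{proof}
This is true of each edge: trivially for an equality edge, and by~\eqref{rowne}
for a write edge. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:ref}]
By~\eqref{roweq}, rule \rn{Conf} does not apply to a $\T$-satisfiable set $A$. It
thus suffices to show that the conflict rules preserve $\T$-satisfiability. Let
$\M$ be a $\T$-interpretation that satisfies $A$.

For \rn{DisEq}, if $a^\M\ne c^\M$, interpret the fresh constant as an index where
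the two arrays differ, which exists by~\eqref{ext}.

For the other three rules, suppose that $\M$ satisfies the antecedent of the
added lemma. Let $\iota$ be $i^\M$ for \rn{CongR} and \rn{Roc}, and a witness of
$\gap(J)$ in $\M$ for \rn{CongC}. The recorded paths named in the antecedent join
the homes of the two tokens, and the antecedent says that Lemma~\ref{lem:path}
applies to them at $\iota$. Hence the two homes hold the same element at $\iota$.
This is the consequent, since a home $\con{v}$ holds $v^\M$ by~\eqref{roc}.

If the lemma is flattened, give each fresh constant the value of the term that it
names. \qed
\end{proof}

\subsection{Satisfiability Soundness}

Fix a derivation as in Theorem~\ref{thm:sat}, with final configuration
$\langle A,\I,\pi\rangle$. We have $\I\ne\none$, since otherwise \rn{Interp} or
\rn{Conf} would apply. So only propagation steps follow the last application of
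\rn{Interp}, and $\I\models A\cup W(A)$. By saturation, every token has reached
its home. Moreover, no move and no conflict rule is applicable, as each would
change the configuration.

For $\iota\in\sigma^\I$, let $G_\iota$ be the part of $G$ on arrays with index
sort $\sigma$, without the write edges whose label $j$ has $j^\I=\iota$. The
\emph{$\iota$-tokens} are the constant arrays in $G_\iota$ and the tokens $b[i]$
with $i^\I=\iota$.

\begin{lemma}
\label{lem:agree}
Two $\iota$-tokens whose homes are connected in $G_\iota$ have the same value.
\end{lemma}
\begin{proof}
Suppose that two such tokens $t$ and $t'$ have different values. We show that a
conflict rule is applicable, which is a contradiction.

\emph{Case 1: one of them, say $t$, is a read.} Every edge of $G_\iota$ meets the
premise for moving $t$, in both directions. As no move is applicable, $t$ has
reached the whole component of its home, including $h(t')$. Then \rn{CongR}
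applies if $t'$ is a read, and \rn{Roc} applies if $t'$ is a constant array.

\emph{Case 2: $t=\con{v}$ and $t'=\con{w}$.} Consider the configuration just
after the last \rn{Interp}. Its table has at most home entries, because no move
is possible while $\I=\none$. From there, one can apply \rn{InitC} to both tokens
and then move $\con{v}$ along a simple path in $G_\iota$ to $\con{w}$. Indeed,
each target entry is still empty, and $\iota$ witnesses each $\gap$ premise.
Afterwards \rn{CongC} applies at $\con{w}$, again with witness $\iota$. So this
configuration is critical, and the eager derivation continues with some sequence
that makes \rn{CongC} applicable. It does not stop short, since it ends
saturated. Later propagation changes no non-empty entry, so \rn{CongC} is still
applicable at the end. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:sat}]
Choose an element $\epsilon_\tau\in\tau^\I$ for each element sort $\tau$. For an
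array term $a\in T(A)$ of sort $(\sigma\to\tau)$, define
$F_a:\sigma^\I\to\tau^\I$ by
\[
F_a(\iota)=
\begin{cases}
\val(t) & \text{if $t$ is an $\iota$-token with $h(t)$ connected to $a$ in
  $G_\iota$,}\\
\epsilon_\tau & \text{if there is no such token.}
\end{cases}
\]
This is well defined by Lemma~\ref{lem:agree}. By construction,
\begin{align}
F_{h(t)}(\iota) &= \val(t) && \text{for every $\iota$-token $t$,}
  \label{home}\\
F_a(\iota) &= F_c(\iota) && \text{for every edge of $G_\iota$ between $a$ and
  $c$.} \label{edge}
\end{align}
These two facts show that $F$ respects each array operation in $T(A)$.
\begin{itemize}
\item \emph{Read $a[i]$.} By~\eqref{home}, $F_a(i^\I)=(a[i])^\I$.
\item \emph{Constant array $\con{v}$.} By~\eqref{home},
  $F_{\con{v}}(\iota)=v^\I$ for all $\iota$.
\item \emph{Write $s=\wri{a}{j}{u}$.} By~\eqref{home} and $\I\models W(A)$, we
  have $F_s(j^\I)=(s[j])^\I=u^\I$. By~\eqref{edge}, $F_s(\iota)=F_a(\iota)$ for
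  all $\iota\ne j^\I$.
\item \emph{Equality $a\eq c$.} If it is true in $\I$, then $F_a=F_c$
  by~\eqref{edge}. If it is false, then \rn{DisEq} is inapplicable only because
  it has already added its lemma for $k=k_{\{a,c\}}$. By the read case,
  $F_a(k^\I)=(a[k])^\I\ne(c[k])^\I=F_c(k^\I)$, so $F_a\ne F_c$. (Flattening may
  have replaced $a$ in the lemma by a name $x$. Then $x\eq a$ is in $A$, so
  $F_x=F_a$, and likewise for $c$.)
\end{itemize}

Let $\M$ have the same base part as $\I$. Let it interpret each array sort as the
set of all functions $\sigma^\I\to\tau^\I$, the array operations as application,
update and constant function, and each uninterpreted array constant $a\in T(A)$
as $F_a$. Then $\M$ is a $\T$-interpretation. By structural induction, every
subterm $t$ of $A_0$ has $t^\M=F_t$ if it is an array, and $t^\M=t^\I$ otherwise:
the four items cover the operations that involve arrays, and all other operations
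mean the same in $\M$ and $\I$. Since $\I\models A_0$, we get $\M\models A_0$.
\qed
\end{proof}

\begin{example}
Let $s=\wri{\con{v}}{0}{w}$ and $s'=\wri{\con{w}}{1}{v}$, and consider the input
$\{s\eq s',\ v\deq w\}$. The graph $G$ is the path $\con{v},s,s',\con{w}$. In
$G_0$, the arrays $s$ and $s'$ are connected to $\con{w}$ and cut off from
$\con{v}$. In $G_1$, it is the other way round. Over the index domain $\{0,1\}$,
we obtain $F_s=F_{s'}=\{0\mapsto w^\I,\ 1\mapsto v^\I\}$. If the domain has a
third element $\iota$, then $G_\iota$ connects $\con{v}$ to $\con{w}$, and Case~2
of Lemma~\ref{lem:agree} yields a conflict. \qed
\end{example}

\section{Conclusion}

We have proved both soundness theorems for \rn{CAEXT}, for arbitrary index
domains and under the original strategy. Recorded paths justify the added lemmas,
and connected components supply the model. The strategy is used once, to show
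that two constant arrays in the same component have the same value.

\appendix
\section*{Appendix}

This appendix examines the hypotheses of Theorem~\ref{thm:sat}. Nothing above
depends on it. We first show that eagerness cannot be omitted.

\begin{example}
\label{ex:eager}
Let the index sort be \rn{Bool}, and let $A_0$ consist of $i\deq j$, $v\deq w$
and
\begin{gather*}
a\eq\con{v},\quad a'\eq\con{v},\quad p\eq\wri{a'}{i}{u},\quad
p\eq\wri{a}{i}{u},\quad d\eq\wri{a}{j}{u},\\
b\eq\con{w},\quad b'\eq\con{w},\quad q\eq\wri{b'}{i}{u},\quad
q\eq\wri{b}{i}{u},\quad d\eq\wri{b}{j}{u}.
\end{gather*}
This set is not $\T$-satisfiable, since it implies
$v\eq a[i]\eq d[i]\eq b[i]\eq w$.

Let \rn{Interp} choose an interpretation with a one-element array domain in which
every read has the value $u^\I$. Initialize all tokens, and move $\con{v}$ along
\[
\con{v},\quad a',\quad \wri{a'}{i}{u},\quad p,\quad \wri{a}{i}{u},\quad a ,
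\]
so that $U(a,\con{v})=\{i\}$. The only edge that leaves these six vertices joins
$a$ to $\wri{a}{j}{u}$. The token cannot cross it, because $\gap(\{i,j\})$ is
false. Move $\con{w}$ in the same way, and then move all reads as far as
possible. No read crosses a write edge, so none reaches a constant array. All
reads have the same value, all array equalities are true, and no vertex is
reached by both $\con{v}$ and $\con{w}$. The configuration is therefore
saturated. \qed
\end{example}

The example also explains why we do not read the model off $\pi$. Without the two
equalities for $d$, the input is $\T$-satisfiable and the corresponding
derivation is eager. No read reaches $a$ or $b$, and $i$ is recorded as updated
for both. The construction in the appendix of~\cite{PNB26} then puts the same
fallback element into $a$ and $b$ at $i^\I$, which violates $a\eq\con{v}$ or
$b\eq\con{w}$. Ours gives $F_a(i^\I)=v^\I$ and $F_b(i^\I)=w^\I$.

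Eagerness can, however, be traded for one extra read per write. Such reads are
also used by Christ and Hoenicke~\cite{CH15}. Any input can be supplied with them
by asserting $x\eq a[j]$ for fresh constants $x$.

\begin{proposition}
Theorem~\ref{thm:sat} holds without eagerness if, for every write
$\wri{a}{j}{u}\in T(A_0)$ whose index domain in $\I$ is finite, the read $a[j]$
is in $T(A_0)$.
\end{proposition}
\begin{proof}
Only Case~2 of Lemma~\ref{lem:agree} needs a new argument. Let $\con{v}$ and
$\con{w}$, with $v^\I\ne w^\I$, lie in a component $C$ of $G_\iota$, and let
$K\supseteq C$ be their component in $G$. We claim that some
$\kappa\in\sigma^\I$ is the value of no write label in $K$. This is clear if
$\sigma^\I$ is infinite, so let it be finite. By Case~1, $C$ contains no home of
a read that is an $\iota$-token, as its value would equal both $v^\I$ and $w^\I$.
The conflict rules create no new writes, so by hypothesis both ends of a write
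edge with label value $\iota$ are homes of such reads. Hence no such edge touches
$C$. Thus $K=C$, and $\kappa=\iota$ proves the claim.

Now $\kappa$ witnesses every $\gap$ premise within $K$. By saturation, $\con{v}$
has reached $\con{w}$, and \rn{CongC} applies there, a contradiction. \qed
\end{proof}

\begin{remark}
\label{rem:syntax}
Section~\ref{sec:prelim} excludes array-valued reads and array-valued
$\mathit{ite}$ terms, as the proof in~\cite{PNB26} does implicitly. The rules
require this. Extend $\{b\eq\wri{c}{j}{u},\ i\deq j,\ a[i]\deq c[i]\}$ either by
$a\eq\mathit{ite}(p,b,b)$, or by $k\eq k'$, $a\eq m[k]$ and $b\eq m[k']$. The
result is unsatisfiable in the theory of arrays but satisfiable with
uninterpreted array operations. No path in $G$ joins $a$ to $c$, and no conflict
rule ever applies. An array-valued $\mathit{ite}(p,a,b)$ can be removed in
advance by naming it $x$ and asserting $p\implies x\eq a$ and
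$\neg p\implies x\eq b$.
\end{remark}

\end{document}
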